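\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\na}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bR}{\mathbb{R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title[Spinor flows with flux in the DeTurck gauge]{Spinor flows with flux:\\ smoothing estimates from the DeTurck gauge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Collins and Phong on the stationary points, short-time existence and Shi-type estimates for their spinor flow with flux. The estimates follow by scaling from the symbol calculation which gives existence. No evolution equation for the curvature is needed.
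\end{abstract}

\maketitle

\section{Introduction}

Much of the geometry arising in string theory and supergravity goes back to one equation. A supersymmetric background carries a non-zero parallel spinor, and the relevant connection is the Levi-Civita connection corrected by a differential form, the \emph{flux}. Without flux this is the classical equation of special holonomy. With flux the connection need not even be unitary, and one would like general analytic methods for finding solutions.

\smallskip
In the absence of flux, Ammann, Weiss and Witt \cite{AWW} introduced the gradient flow of $\int|\na\psi|^2$ on metrics and unit spinors, and proved its short-time existence. He and Wang \cite{HW} converted it into a modified Ricci flow and obtained Shi-type estimates by the energy method. Collins and Phong \cite{CP} then constructed flows with flux and extended both results; see also the survey \cite{Ph}. To prove their estimates, they pass to the gauge of He and Wang and compute the evolution of all derivatives of four different fields. They prove an integral inequality for each field, combine the four, and apply the Sobolev inequality. We know of no other proof.

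\smallskip
Our purpose is to prove their theorem without these computations. Let $M$ be a closed spin manifold of dimension $n=3k-1$. The fields are a metric $g$, a spinor $\psi$, a $k$-form $H$ and a function $\phi$. They are said to be \emph{normalized} if
\begin{equation}\label{norm}
|\psi|^2=e^{2\phi}.
\end{equation}
The flows of \cite{CP} are
\begin{equation}\label{flow}
\begin{aligned}
\dot g_{p\ell}&=-\tfrac14e^{-2\phi}\Re\na_a\langle\gamma^{a\{\ell}\psi,\na^H_{p\}}\psi\rangle
+\tfrac12\Re\langle\na^H_p\psi,\na^H_\ell\psi\rangle-\tfrac14|\na^H\psi|^2g_{p\ell},\\
\dot\psi&=-(\na^H)^\dagger\na^H\psi+\mu\psi,\\
\dot H&=-d^\dagger dH-dE+L(H),
\end{aligned}
\end{equation}
with the following notation.

\smallskip
$\bullet$ Indices refer to an orthonormal frame, braces denote symmetrization, and $\dot\psi$ is the Bourguignon--Gauduchon derivative (see Appendix~\ref{app}). The real constants $\lambda_1,\lambda_2,c$ below are fixed throughout, and we suppress dependence on them.

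\smallskip
$\bullet$ The connection is $\na^H_a=\na_a+K_a$, where
\[
K_a=\lambda_1H_{ab_1\cdots b_{k-1}}\gamma^{b_1\cdots b_{k-1}}+\lambda_2H_{b_1\cdots b_k}\gamma^{ab_1\cdots b_k}.
\]

$\bullet$ We put $E=d^\dagger H-c\star(H\wedge H)$, and define the $k$-form $L(H)$ by $\langle L(H),\beta\rangle=\frac c2\langle\star(\beta\wedge H+H\wedge\beta),E\rangle$ for all $k$-forms $\beta$.

\smallskip
$\bullet$ Let $\theta_a=\Re\langle K_a\psi,\psi\rangle$ and $Y=e^{2\phi}d\phi+\theta$. The \emph{dynamical flow} is \eqref{flow} together with
\begin{equation}\label{dyn}
\dot\phi=e^{-2\phi}\div Y-2e^{-4\phi}\langle\theta,Y\rangle,\qquad
\mu=e^{-2\phi}|\na^H\psi|^2-2e^{-4\phi}\langle\theta,Y\rangle.
\end{equation}
The \emph{flow with fixed $\phi$} is \eqref{flow} together with
\begin{equation}\label{fix}
\dot\phi=0,\qquad \mu=e^{-2\phi}\big(|\na^H\psi|^2-\div Y\big).
\end{equation}

\medskip
The result to be proved is \cite[Theorem 1.1]{CP}.

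\begin{thm}\label{main}
A smooth solution of either flow which is normalized initially remains normalized. For normalized fields the following hold.

{\rm (a)} If $n\neq2$, every stationary point of either flow satisfies
\[
\na^H\psi=0,\qquad dH=0,\qquad d^\dagger H=c\star(H\wedge H).
\]

{\rm (b)} The dynamical flow is weakly parabolic. All smooth initial data give rise to a smooth solution on some interval $[0,T]$, $T>0$.

{\rm (c)} Suppose that a solution of the dynamical flow satisfies
\begin{equation}\label{hyp}
|\na\psi|^2,\ |\na^2\psi|,\ |H|^2,\ |\na H|,\ |Rm|\le A,\qquad |\phi|\le\hat A
\end{equation}
on $M\times(0,\tau/A]$. Then on the same set, for every $p\ge0$,
\[
|\na^pRm|+|\na^{p+2}\psi|+|\na^{p+2}e^{2\phi}|+|\na^{p+1}H|\le\frac{C_pA}{t^{p/2}},
\]
where $C_p$ depends only on $p$, $n$, $\hat A$ and an upper bound for $\tau$.
\end{thm}

The condition $n\ne2$ in (a) is imposed in the course of the proof in \cite[\S2.4]{CP}, and Remark~\ref{sphere} shows that it is necessary.

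\smallskip
The new part of the paper is the proof of (c). In the DeTurck gauge the flow is a parabolic system, so Schauder theory ought to give all derivative estimates at once. The obstacle is that the change of gauge costs derivatives, and \eqref{hyp} has none to spare. We therefore assume at first that six more derivatives are small. This pays for the change of gauge, which on a ball is just a scalar heat equation. We obtain bounds on all higher derivatives which are \emph{linear} in the assumed bound. Linearity then lets us remove the assumption, by interpolating the sixth derivative between the zeroth and the seventh at a suitable scale.

The flow enters this argument only through its symbol, its diffeomorphism invariance and its scaling law. No integral estimate occurs. In particular the Sobolev constant of the initial metric, which is used in \cite{CP} to pass to pointwise bounds, plays no role. The analytic results that we quote are classical and are stated in Appendix~\ref{app}.

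\smallskip
Several ingredients are borrowed. The proof of (a) is that of \cite{CP}, and the kernel of the symbol was identified in \cite{AWW}. The gauge is DeTurck's \cite{DT}, and its description by a heat flow of maps is Hamilton's \cite{H1}. Local derivative estimates in this gauge are familiar for the Ricci flow; see for instance \cite[Appendix A]{BK}. Closest to our proof of (c) is the work of Streets \cite{St} on fourth-order flows. He avoids Sobolev constants by lifting to a tangent space and rescaling at a worst point, but he gains derivatives through $L^2$ estimates for the curvature. Absorbing a top-order norm by scaling is also in the spirit of Simon \cite{Si}. Recent Shi-type estimates for related flows \cite{Du,FFLMS} rest on evolution equations for curvature and torsion.

\smallskip
The plan of the paper is the following. In \S\ref{sec:norm} we eliminate $\phi$ and prove (a), and in \S\ref{sec:exist} we prove (b). Two standard estimates in coordinates are given in \S\ref{sec:prelim}, and (c) is proved in \S\ref{sec:shi}. The last section, which is not needed for Theorem~\ref{main}, contains an application to curvature bounds.

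\section{The normalization and the stationary points}\label{sec:norm}

\subsection{Eliminating $\phi$}\hfil\break
Since $\Re\langle\na^H_a\psi,\psi\rangle=\frac12\na_a|\psi|^2+\theta_a$, the equation for $\psi$ gives
\begin{equation}\label{psi2}
\p_t|\psi|^2=\Delta|\psi|^2+2\mu|\psi|^2+2\div\theta-2|\na^H\psi|^2.
\end{equation}
In both \eqref{dyn} and \eqref{fix}, given the formula for $\mu$, the equation for $\dot\phi$ is equivalent to $e^{2\phi}(\dot\phi-\mu)=\div Y-|\na^H\psi|^2$, that is, to
\begin{equation}\label{phi2}
\p_te^{2\phi}=\Delta e^{2\phi}+2\mu e^{2\phi}+2\div\theta-2|\na^H\psi|^2.
\end{equation}
Thus $\zeta=|\psi|^2-e^{2\phi}$ solves $\p_t\zeta=\Delta\zeta+2\mu\zeta$. By the maximum principle, \eqref{norm} is preserved.

Conversely, suppose that $\psi$ vanishes nowhere and that \eqref{flow} holds with $\phi:=\log|\psi|$ and with $\mu$ as in \eqref{dyn}. Then \eqref{psi2} is the same equation as \eqref{phi2}, so the equation for $\phi$ holds automatically. The normalized dynamical flow is therefore a system
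\begin{equation}\label{red}
\dot u=\cF(u),\qquad u=(g,\psi,H),
\end{equation}
whose unknowns are subject only to the open conditions $g>0$ and $\psi\neq0$.

\subsection{Proof of part (a)}\hfil\break
Multiply the trace of the equation $\dot g=0$ by $e^{2\phi}$ and integrate. The first term is a divergence, so
\[
(n-2)\int_Me^{2\phi}|\na^H\psi|^2=0.
\]
Next, pair the equation $\dot H=0$ with $H$. As $\langle L(H),H\rangle=\langle c\star(H\wedge H),E\rangle$, we find $\int_M|dH|^2+|E|^2=0$. This proves (a). \qed

\begin{rk}\label{sphere}
On the unit sphere $S^2$, take $H=0$, $\phi=0$ and a unit Killing spinor, so that $\na_a\psi=\frac i2\gamma^a\psi$. Then $\Re\langle\gamma^{a\ell}\psi,\na_p\psi\rangle=0$, $\Re\langle\na_p\psi,\na_\ell\psi\rangle=\frac14g_{p\ell}$, $\Delta\psi=-\frac12\psi$ and $\mu=\frac12$. This is a stationary point of both flows, and $\psi$ is not parallel.
\end{rk}

\section{Parabolicity and existence for a short time}\label{sec:exist}

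The symbol of an operator is obtained from the top-order part of its linearization by replacing $\p_i$ with $\xi_i$. We write $z=(h,\sigma)$ for a variation of $(g,\psi)$, and we take $|\xi|=1$.

\subsection{The symbol of the flow}\hfil\break
By \eqref{var} and \eqref{lie}, the symbols of $(g,\psi)\mapsto\na_p\psi$ and $X\mapsto\cL_X(g,\psi)$ are
\[
D_pz=\xi_p\sigma-\tfrac14\xi_ah_{pb}\gamma^{ab}\psi,\qquad
Gv=\big(\xi_av_b+\xi_bv_a,\ \tfrac14\xi_av_b\gamma^{ab}\psi\big).
\]

\begin{lem}\label{symbol}
With respect to the splitting into $(g,\psi)$ and $H$, the symbol of $\cF$ is $\left(\begin{smallmatrix}P&0\\ *&I\end{smallmatrix}\right)$. Here $P$ is symmetric and non-negative for the inner product $\langle z,z'\rangle=|\psi|^2\langle h,h'\rangle+\Re\langle\sigma,\sigma'\rangle$, and $\ker P=\operatorname{im}G$.
\end{lem}

\begin{proof}
Second derivatives of $H$ occur only through the Hodge Laplacian in the third equation, which gives the block form. The second-order terms of the first two equations are $-\frac14|\psi|^{-2}\Re\langle\gamma^{a\{\ell}\psi,\na_a\na_{p\}}\psi\rangle$ and $\na_p\na_p\psi$. Since $\na_a\na_p\psi$ has symbol $\xi_aD_p$,
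\[
\langle Pz,z'\rangle=\Re\big\langle D_pz,\ \xi_p\sigma'-\tfrac14\xi_ah'_{p\ell}\gamma^{a\ell}\psi\big\rangle=\Re\langle D_pz,D_pz'\rangle.
\]
So $P=D^*D$ and $\ker P=\ker D$. Take $\xi=e_1$. For $p>1$ we have $|D_pz|^2=\frac1{16}|\psi|^2\sum_{b>1}h_{pb}^2$. Hence $Dz=0$ exactly when $h_{pb}=0$ for all $p,b>1$ and $\sigma=\frac14h_{1b}\gamma^{1b}\psi$. This says that $z=Gv$, with $v_1=\frac12h_{11}$ and $v_b=h_{1b}$ for $b>1$.
\end{proof}

Thus the eigenvalues of the symbol are non-negative, and it degenerates only in the $n$ directions which come from diffeomorphisms. This is the weak parabolicity asserted in (b). If $\phi$ is kept as a separate unknown, it merely adds a diagonal entry $1$.

\subsection{The DeTurck gauge}\hfil\break
Fix a background metric $\bar g$, let $W^l=g^{ij}(\Gamma^l_{ij}-\bar\Gamma^l_{ij})$, and consider
\begin{equation}\label{det}
\dot u=\cF(u)+\cL_Wu.
\end{equation}
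In coordinates this has the quasilinear form \eqref{quasi}.

\begin{lem}\label{parab}
The system \eqref{det} is parabolic: all eigenvalues of its symbol are positive.
\end{lem}

\begin{proof}
The symbol of $W$ is $wz=h(\xi,\cdot)-\frac12(\operatorname{tr}h)\xi$, and so $wGv=v$. The symbol of \eqref{det} is again block triangular, with diagonal blocks $P+Gw$ and $I$. On $\operatorname{im}G=\ker P$, the map $P+Gw$ is the identity. On the quotient by this subspace it induces the same map as $P$, whose eigenvalues there are the non-zero eigenvalues of $P$.
\end{proof}

\begin{proof}[Proof of part (b)]
By (P1) of Appendix~\ref{app}, the system \eqref{det} has a smooth solution $\tilde u$ on some interval $[0,T]$, with the given initial data. Solve the ODE $\p_tF=-W\circ F$ with $F_0=\mathrm{id}$. By \eqref{pull}, $u=F^*\tilde u$ solves \eqref{red}.
\end{proof}

\section{Preliminary estimates in coordinates}\label{sec:prelim}

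We write $B_\rho$ for the ball of radius $\rho$ about $0\in\bR^n$, $g_e$ for the Euclidean metric, and $\p^j$ for spatial partial derivatives of order $j$. Both lemmas below are standard. We include proofs because we need the linear dependence on $\delta$.

\begin{lem}\label{normal}
Suppose that $|\na^jRm|\le\delta$ on $M$ for $0\le j\le6$, where $\delta$ is small in terms of $n$. Then $\|\exp_{x_0}^*g-g_e\|_{C^6(B_4)}\le C(n)\delta$ for all $x_0\in M$.
\end{lem}

\begin{proof}
Pull back $TM$ by $\exp_{x_0}$ and trivialize it by parallel transport along rays. Let $\alpha_i\,dx^i$ be the coframe, $\omega_i\,dx^i$ the connection form, and $R$ the components of $Rm$ in this frame. Integrating the structure equations along rays, as in \cite[Appendix II]{ABP}, gives
\[
\omega_i(x)=\int_0^1s\,R_{sx}\big(x,\alpha_i(sx)\big)\,ds,\qquad
\alpha_i(x)=e_i+\int_0^1s\,\omega_i(sx)\,x\,ds.
\]
So $m_j=\|\alpha-I\|_{C^j}+\|\omega\|_{C^j}$ satisfies $m_j\le C\|R\|_{C^j}(1+m_j)$. On the components of any tensor, $\p_i$ and $\alpha_i^a\na_a$ differ by the action of $\omega_i$. Hence $\|R\|_{C^j}\le C\delta$ if $j=0$, or if $1\le j\le6$ and $m_{j-1}\le1$. By induction $m_6\le C\delta$ for small $\delta$. Finally, $(\exp_{x_0}^*g)_{ij}=\langle\alpha_i,\alpha_j\rangle$.
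\end{proof}

\begin{lem}\label{boot}
Let $u$ be a smooth solution of a parabolic system
\[
\p_tu=a^{il}(u)\,\p_i\p_lu+b(u,\p u)
\]
on $B_2\times[-\frac12,0]$, with values in a compact subset $Z$ of the domain of the system. Suppose that $|\p u|^2+\sum_{j=2}^5|\p^ju|\le\delta\le1$. Then
\[
|\p^ju|\le C_j\delta\quad\text{on }B_1\times\{0\},\qquad j\ge2,
\]
where $C_j$ depends only on $j$, $Z$ and the system.
\end{lem}

\begin{proof}
Differentiating $j\ge2$ times gives
\begin{equation}\label{diff}
\p_t\p^ju=a^{il}(u)\,\p_i\p_l\p^ju+f_j.
\end{equation}
By the chain rule, $f_j$ is a sum of terms $\Phi(u,\p u)\,\p^{j_1}u\cdots\p^{j_s}u$ with $\Phi$ smooth, $1\le j_i\le j+1$ and $\sum j_i\ge2$. Each term therefore contains a factor of order at least two, or two factors of order one.

The equation and its first three derivatives now bound the time derivatives of $u,\p u,\p^2u,\p^3u$ by $C$, $C\sqrt\delta$, $C\delta$, $C\delta$ respectively. So these functions obey the same bounds in the H\"older norm of (P2). Suppose that $\p^2u,\dots,\p^{j+1}u$ are $O(\delta)$ in this norm on some cylinder, where $j\ge2$. Then so is $f_j$. Applying (P2) to \eqref{diff}, we find that $\p^{j+2}u$ is $O(\delta)$ in H\"older norm on any smaller cylinder. The lemma follows by induction.
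\end{proof}

\section{Proof of the smoothing estimates}\label{sec:shi}

Let $u$ be a solution of \eqref{red} which satisfies \eqref{hyp}, and put
\[
U=(Rm,\ \na^2\psi,\ \na^2|\psi|^2,\ \na H),\qquad N_p(t)=\sup_M|\na^pU(\cdot,t)|.
\]
Then $N_0\le CA$, and we have to show that $N_p(t)\le C_pAt^{-p/2}$ for $p\ge1$.

\subsection{Scaling and interpolation}\hfil\break
For $r>0$, the fields $(r^{-2}g,\psi,r^{1-k}H)$, evaluated at time $t_0+r^2t$, again solve \eqref{red}. Indeed, in orthonormal frames this rescaling multiplies $H$ and each derivative by $r$. Every term on the right of the equations for $g$ and $\psi$ contains two such factors, and every term on the right of the equation for $H$ contains three. The rescaling replaces $A$ by $r^2A$ and $N_p$ by $r^{p+2}N_p$, and leaves $\hat A$ unchanged.

Taylor's formula along geodesics gives $N_j\le C(n)(\ell N_{j+1}+\ell^{-1}N_{j-1})$ for all $\ell>0$. By the usual induction,
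\begin{equation}\label{interp}
r^jN_j\le\eta\,r^mN_m+C(n,m,\eta)\,N_0\qquad(0<j<m,\ \ r,\eta>0).
\end{equation}

\subsection{From six derivatives to all derivatives}\hfil\break
In this subsection, constants depend only on $n$, $\hat A$ and, where indicated, $p$.

\begin{prop}\label{gain}
There is $\epsilon>0$ with the following property. If \eqref{hyp} holds on $M\times[t-r^2,t]$ and
\[
\delta:=r^2\Big(A+r^6\sup_{[t-r^2,t]}N_6\Big)\le\epsilon,
\]
then $r^{p+2}N_p(t)\le C_p\delta$ for all $p\ge1$.
\end{prop}

\begin{proof}
We rescale so that the time interval is $[-1,0]$ and $r=1$. By \eqref{hyp} and \eqref{interp},
\begin{equation}\label{small}
|\na\psi|^2+|H|^2+\sum_{j=0}^6|\na^jU|\le C\delta,\qquad e^{-\hat A}\le|\psi|\le e^{\hat A}.
\end{equation}
Fix $x_0\in M$. We shall estimate $\na^pU$ at $(x_0,0)$.

\smallskip
\emph{Step 1: lifting to a ball.} By Lemma~\ref{normal}, the exponential map of $g(-1)$ at $x_0$ is a local diffeomorphism on $B_4$. Use this fixed map to pull back the spin structure and the solution, which we still call $u$. Then $\|g(-1)-g_e\|_{C^6}\le C\delta$.

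Each term of $\dot g$ has a coefficient depending smoothly on $\psi$, and contains either one of $\na^2\psi,\na H$, or two factors from $\na\psi,H$. So \eqref{small} gives $|\na^j\dot g|\le C\delta$ for $j\le6$. As long as $\|g(t)-g_e\|_{C^6}\le\frac12$, this implies $\|\dot g\|_{C^6}\le C\delta$. Integrating in time, we conclude for small $\epsilon$ that
\begin{equation}\label{metric}
\|g(t)-g_e\|_{C^6(B_4)}+\|\dot g(t)\|_{C^6(B_4)}\le C\delta,\qquad -1\le t\le0.
\end{equation}

\smallskip
\emph{Step 2: changing the gauge.} By (P3), there are functions $F=(F^1,\dots,F^n)$ on $B_4\times[-1,0]$ with
\[
\p_tF=\Delta_{g(t)}F,\qquad F=x\ \text{ on the parabolic boundary}.
\]
Put $\Gamma^l=g^{ij}\Gamma^l_{ij}$. The difference $v=F-x$ has zero boundary values and satisfies
\[
\p_tv^l=g^{ij}\p_i\p_jv^l-\Gamma^i\p_iv^l-\Gamma^l.
\]
By \eqref{metric}, the functions $g^{ij}-g_e^{ij}$ and $\Gamma^l$, and their spatial derivatives up to order four, have Lipschitz norm $O(\delta)$ in $(x,t)$. The maximum principle gives $|v|\le C\delta$. Applying (P2) in turn to $v,\p v,\dots,\p^4v$ gives
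\begin{equation}\label{map}
\|F_t-x\|_{C^6(B_3)}\le C\delta,\qquad -\tfrac12\le t\le0.
\end{equation}
For small $\epsilon$, each of these maps $F_t$ is thus an orientation-preserving embedding of $B_3$ whose image contains $B_2$, and $F_0(0)\in B_1$.

Define $\tilde u=(\tilde g,\tilde\psi,\tilde H)$ on $B_2\times[-\frac12,0]$ by $u=F^*\tilde u$. Then
\[
\p_tF\circ F^{-1}=(\Delta_gF)\circ F^{-1}=\Delta_{\tilde g}\,x=-W,
\]
where $W$ is the DeTurck field of $\tilde g$ with background $g_e$. By \eqref{pull}, $\tilde u$ solves \eqref{det}. Write $\tilde g$ and $\tilde H$ in coordinates, and $\tilde\psi$ in the frame $\tilde g^{-1/2}\p_i$. Since the background is Euclidean, \eqref{det} has no explicit dependence on $x$. By Lemma~\ref{parab}, it is a system of the kind considered in Lemma~\ref{boot}.

\smallskip
\emph{Step 3: the gain of derivatives.} By \eqref{metric} and \eqref{map},
\[
\|\tilde g-g_e\|_{C^5(B_2)}\le C\delta.
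\]
The bounds \eqref{small} are invariant under diffeomorphisms, so they hold for $\tilde u$. Partial and covariant derivatives of order $j\le5$ differ by terms containing a factor $\p^i\tilde g$ with $1\le i\le j$. Hence
\[
|\p\tilde u|^2+\sum_{j=2}^5|\p^j\tilde u|\le C\delta,
\]
and $\tilde u$ takes values in a compact subset of $\{g>0,\ \psi\neq0\}$ which depends only on $n$ and $\hat A$. Lemma~\ref{boot} now gives $|\p^j\tilde u|\le C_j\delta$ at $(F_0(0),0)$ for all $j\ge2$.

For $p\ge1$, each component of $\na^pU$ is a sum of terms $\Phi(\tilde u)\,\p^{j_1}\tilde u\cdots\p^{j_s}\tilde u$ with $\Phi$ smooth, $j_i\ge1$ and $\sum j_i\ge p+1\ge2$. Every such term is $O(\delta)$. Thus $|\na^pU|(x_0,0)\le C_p\delta$.
\end{proof}

\subsection{Proof of part (c)}\hfil\break
Constants may now depend on an upper bound for $\tau$ as well. By starting at a time $s>0$ and letting $s\to0$, we may assume that the solution is smooth on a closed interval $[0,T]$ with $AT\le\tau$.

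We first show that
\begin{equation}\label{six}
t^3N_6(t)\le CA.
\end{equation}
Let $t_0$ be a maximum point of the left side, which we may assume is positive there, and put $N=N_6(t_0)$. Then $N_6\le8N$ on $[t_0/2,t_0]$. Suppose that $r>0$ satisfies
\begin{equation}\label{admissible}
r^2\le t_0/2\qquad\text{and}\qquad r^2(A+8r^6N)\le\epsilon.
\end{equation}
Proposition~\ref{gain} gives $r^7N_7(t_0)\le C_7(A+8r^6N)$. Inserting this in \eqref{interp}, with $j=6$, $m=7$ and $\eta=1/(16C_7)$, we obtain
\[
r^6N\le\tfrac12r^6N+CA.
\]
So \eqref{admissible} implies $r^6N\le C_*A$, for a constant $C_*$ independent of $r$.

Now choose $r$ so that $r^6N=2C_*A$. For this $r$, one of the conditions \eqref{admissible} must fail. That is,
\[
r^2>\frac{t_0}2\qquad\text{or}\qquad r^2>\frac{\epsilon}{(1+16C_*)A}\ge\frac{\epsilon\,t_0}{(1+16C_*)\tau}.
\]
In either case $t_0\le Cr^2$, so $t_0^3N\le Cr^6N\le CA$. This proves \eqref{six}.

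Finally, given $t\in(0,T]$, apply Proposition~\ref{gain} with $r^2=\kappa t$, where $0<\kappa\le\frac12$. By \eqref{six} we have $\delta\le Cr^2A\le C\kappa\tau$, with $C$ independent of $\kappa$. Fix $\kappa$ so that $C\kappa\tau\le\epsilon$. Then
\[
N_p(t)\le C_pA\,r^{-p}=C_p\,\kappa^{-p/2}A\,t^{-p/2},
\]
and the proof of Theorem~\ref{main} is complete. \qed

\section{A bound for the curvature}

A separate theorem of Collins and Phong \cite[Theorem 1.2]{CP} bounds the curvature in terms of the other fields, including $\na^2H$. We do not reprove it. In particular we do not consider its constant, or the case of fixed $\phi$. For the dynamical flow, however, boundedness of the curvature follows from part (c) by an argument of \v Se\v sum \cite{Se}, with no hypothesis on $\na^2H$.

\begin{cor}
Suppose that $\na\psi$, $\na^2\psi$, $H$, $\na H$ and $\phi$ are bounded along a normalized solution of the dynamical flow on $[0,T)$, $T<\infty$. Then $Rm$ is bounded on $M\times[0,T)$.
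\end{cor}

\begin{proof}
Otherwise there are $(x_i,t_i)$, with $t_i\to T$, such that
\[
\Lambda_i=|Rm|(x_i,t_i)=\max_{M\times[0,t_i]}|Rm|\to\infty.
\]
Part (c), applied on $[t_i-\Lambda_i^{-1},t_i]$ with $A=\Lambda_i$, bounds all derivatives of the curvature of $g_i=\Lambda_ig(t_i)$. Since $\dot g$ is bounded, $g(t)$ converges uniformly to a continuous metric as $t\to T$. Hence $(M,g_i,x_i)$ converges to $\bR^n$ in the pointed Lipschitz topology, and in particular does not collapse. By Cheeger--Gromov compactness \cite{CGT,H2}, a subsequence converges smoothly. The limit is isometric to $\bR^n$ but has $|Rm|=1$ at its base point, a contradiction.
\end{proof}

\appendix
\section{Conventions and quoted results}\label{app}

\subsection{Spinors and varying metrics}\hfil\break
As in \cite{CP}, the matrices $\gamma^a$ are Hermitian, $\gamma^a\gamma^b+\gamma^b\gamma^a=2\delta_{ab}$, and $\gamma^{a_1\cdots a_j}$ is their antisymmetrized product. The following formulas are due to Bourguignon and Gauduchon \cite{BG}. In any family of $g(t)$-orthonormal frames $e_a(t)$,
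\[
\na_p\psi=e_p\psi-\tfrac14g(\na_pe_a,e_b)\gamma^{ab}\psi,\qquad
\dot\psi=\p_t\psi-\tfrac14g(\p_te_a,e_b)\gamma^{ab}\psi.
\]
Let $h=\dot g$ and $\sigma=\dot\psi$, and use frames with $\p_te_a=-\frac12h_{ab}e_b$. By the variation formula for Christoffel symbols, the variation of $g(\na_pe_a,e_b)$ is $\frac12(\na_ah_{pb}-\na_bh_{pa})$ up to terms of order zero. Hence, up to terms of order zero in $(h,\sigma)$,
\begin{equation}\label{var}
(\na_p\psi)^{\textstyle\cdot}=\na_p\sigma-\tfrac14\na_ah_{pb}\gamma^{ab}\psi.
\end{equation}

A smooth family $F_t$ of orientation-preserving diffeomorphisms lifts to spinors if it starts at the identity, or if its domain is a ball. If $\p_tF=X\circ F$, then
\begin{equation}\label{pull}
(F^*u)^{\textstyle\cdot}=F^*(\dot u+\cL_Xu),\qquad \cF(F^*u)=F^*\cF(u).
\end{equation}
Here $\cL_X$ is the usual Lie derivative on $g$ and $H$, and
\begin{equation}\label{lie}
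\cL_X\psi=\na_X\psi+\tfrac14\na_aX_b\gamma^{ab}\psi.
\end{equation}
The last formula comes from inserting $\p_te_a=[X,e_a]$ in the expression for $\dot\psi$.

To view the flows as systems on a fixed vector bundle, we identify the spinors of $g$ with those of a background metric $\bar g$ by means of the frames $(g^{-1}\bar g)^{1/2}\bar e_a$. Then $(\p_tg,\p_t\psi)$ and $(\dot g,\dot\psi)$ are related by an invertible linear map which depends pointwise on $(g,\psi)$. Solving for $\p_tu$ conjugates the symbols of \S\ref{sec:exist} by this map, and so does not change their eigenvalues.

\subsection{Parabolic systems}\hfil\break
A system with smooth coefficients
\begin{equation}\label{quasi}
\p_tu=a^{ij}(x,u)\,\p_i\p_ju+b(x,u,\p u)
\end{equation}
is \emph{parabolic}, in the sense of Petrovskii, if all eigenvalues of the matrix $a^{ij}\xi_i\xi_j$ have positive real part for $\xi\ne0$. We use three classical facts.

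\smallskip
(P1) Consider a parabolic system \eqref{quasi} for sections of a vector bundle over a closed manifold, with values in an open subset of the bundle. For any smooth initial data it has a smooth solution on some interval $[0,T]$. See \cite{Ei} and \cite[Chapter 15]{Ta}.

\smallskip
(P2) (Interior Schauder estimate.) Let $Q=B_\rho\times[-s,0]$, and let $Q'$ be a cylinder of the same form with smaller $\rho$ and $s$. Let $\|\cdot\|_Q$ be the H\"older norm with exponent $\frac12$ in $x$ and $\frac14$ in $t$. Suppose that $v$ is a smooth solution of the linear system $\p_tv=a^{ij}\p_i\p_jv+b^i\p_iv+f$ on $Q$. Suppose also that $\|a\|_Q+\|b\|_Q\le\Lambda$, and that the eigenvalues of $a^{ij}\xi_i\xi_j$ have real part at least $|\xi|^2/\Lambda$. Then
\[
\|v\|_{Q'}+\|\p v\|_{Q'}+\|\p^2v\|_{Q'}\le C\big(\|f\|_Q+\sup_Q|v|\big),
\]
where $C$ depends only on $\Lambda$, $Q$, $Q'$ and the dimensions. See \cite{F1,Ei}.

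\smallskip
(P3) A scalar linear parabolic equation with smooth coefficients on a closed cylinder has a solution with prescribed continuous values on the parabolic boundary. The solution is continuous on the closed cylinder and smooth away from that boundary. See \cite[Chapter 3]{F2}.

\end{document}
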